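\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cyc}{\mathcal B}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title[Canonical nefness via graphs of rational curves]
{Deformation invariance of canonical nefness via graphs of rational curves}
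\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Liu and Rao proved that, for a smooth K\"ahler morphism over the
disc, nefness of the canonical bundle passes from one fiber to all
fibers. We give a short proof, which computes one intersection number
on a space of graphs in two ways. Once a rational curve of negative
canonical degree is given, it needs no contraction theorem, no stable
maps, no quotient by reparametrizations and no bend-and-break.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Consider a proper holomorphic submersion $f\colon X\to\Delta$ from a
complex manifold onto the unit disc, with fibers $X_t$. Can $K_{X_t}$ be
nef for some values of $t$ and not for others? For K\"ahler fibers the
question was posed in the following form.

\medskip
\noindent\emph{Problem} (Campana--Peternell \cite[Problem~3.14]{CP99}).
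\emph{In a family of compact K\"ahler manifolds, does the failure of
nefness of $K_{X_0}$ persist on the nearby fibers?}

\begin{definition}[K\"ahler morphism]
We call $f$ a \emph{smooth K\"ahler morphism} if $X$ carries a smooth
closed real $(1,1)$-form $\omega$ that is positive on every fiber.
\end{definition}

The local potentials in the definition of \cite{LLR26} give such a
form. Our purpose is a simpler proof of the main result of that paper.

\begin{theorem}[Li--Liu--Rao {\cite[Theorem~1.2]{LLR26}}]\label{thm:main}
Suppose that a smooth K\"ahler morphism $f\colon X\to\Delta$ has a fiber
$X_{t_*}$ with nef canonical bundle. Then all its fibers have nef
canonical bundle.
\end{theorem}

The projective case is due to Wi\'sniewski \cite{Wi91}. The strategy of
comparing a hard Lefschetz bound with the deformations of a rational
curve in the total space is also his; see
\cite[Lemmas~3.5 and~3.7]{Wi98}. Further cases were treated by
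Andreatta--Peternell \cite{AP97}, by Li--Rao--Wang \cite{LRW25} and, for
K\"ahler fourfolds, by L.~Wang \cite{Wa26}.

The proof in \cite{LLR26} contracts a non-nef fiber by the
transcendental base-point-free theorem of Hacon--Xie \cite{HX26}. It
then applies a relative cone theorem, builds a compact moduli space of
contracted rational curves from Gromov compactness and a quotient by
$\PGL_2(\C)$, and runs bend-and-break in the fibers of the contraction.
Chen--Rao--Wang \cite[Section~4]{CRW26} later proved that canonical
nefness is an open condition, even if $f$ is not a K\"ahler morphism.
They start from a negative rational curve of least area, and describe
their proof as a combination of stable-map compactness, deformation
theory and a hard Lefschetz dimension estimate. This outline is the
closest to ours.

We keep Wi\'sniewski's strategy, the curve of least area of
\cite{CRW26}, and the use of a relative cycle space in \cite{LLR26} to
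confine a negative curve to its fiber. The simplification is in the
dimension estimate, Proposition~\ref{prop:bound}. We prove it for
\emph{parametrized} curves, by a calculation on the same cycle space
that gives the confinement, so no second moduli space has to be
constructed or compactified. The only recent result used is the
existence of a negative rational curve on a single compact K\"ahler
manifold with non-nef canonical bundle, due to Cao--H\"oring \cite{CH20}
and Ou \cite{Ou25}. Ou's theorem already underlies \cite{HX26}.

\medskip
\noindent\textbf{Ideas of the proof of Theorem~\ref{thm:main}.}
Suppose that a fiber $M$, of dimension $n$, has non-nef canonical
bundle. Let $C\subset M$ be a negative rational curve of least area.

\medskip
\noindent\textbf{(1) A large compact space of graphs.}
The graph of the normalization of $C$ moves in a family of cycles on
$\Pp^1\times X$ of dimension $m\ge n+2$. This family cannot reach the
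nef fiber, so it stays in $\Pp^1\times M$ and is compact.

\medskip
\noindent\textbf{(2) A linear relation.}
On a resolution of the family, let $e_z$ be evaluation at $z\in\Pp^1$,
and let $E_z$ be the divisor of graphs that break at $z$. By minimality
the $E_z$ are disjoint, and $e_z^*\gamma+(\gamma\cdot C)[E_z]$ is
independent of $z$ for every class $\gamma$ of degree two. This is an
analogue of a divisor relation of Lee--Pandharipande \cite{LP04}. For
$\gamma=[\omega]$ we call the common value $\lambda$. Its model is the
hyperplane class on the space of polynomial maps to a projective space,
pulled back to the graph space as in Givental \cite{Gi96}.

\medskip
\noindent\textbf{(3) One number, computed twice.}
Using $m$ values of $z$ gives $\lambda^m>0$. Using two values gives a
quadratic equation for $\lambda$ with coefficients from $M\times M$, and
hard Lefschetz then forces $\lambda^m=0$.

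\medskip
\noindent\emph{Organization.}
Section~\ref{sec:preliminaries} recalls the cycle space and states the
results we quote. Section~\ref{sec:lefschetz} contains the Lefschetz
argument and Section~\ref{sec:graphs} the dimension estimate. The
theorem follows in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

Fix $f$ and $\omega$ as above. By Ehresmann's theorem $f$ is
differentiably trivial. Treating each component of $X$ separately, we
take the fibers to be connected, of dimension $n$.

\subsection{Cohomology and positivity}
Cohomology has real coefficients. A class on $X$ and its restrictions
to the fibers are denoted by the same letter; by adjunction,
$K_X|_{X_t}\simeq K_{X_t}$. A nef class on a fiber is a limit of
K\"ahler classes. It has nonnegative degree on curves, and adding a
K\"ahler class to it gives a K\"ahler class. For a compact one-cycle $Z$
on $\Pp^1\times X$ and a class $\gamma$ on either factor,
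$\gamma\cdot Z$ is the degree on $Z$ of the pullback of $\gamma$.

\subsection{Relative cycles and limits of graphs}
Let $\Cyc$ be the reduced Barlet space of nonzero effective compact
one-cycles in the fibers of $\Pp^1\times X\to\Delta$. Write
$p\colon\Cyc\to\Delta$ for its projection, $Z_b$ for the cycle of
$b\in\Cyc$, and $\Gamma(u)$ for the graph of a map $u$. We use the
following basic properties \cite{Bar75,Bar99}.
\begin{enumerate}
\item[(C1)] The incidence set $\{(b,y):y\in|Z_b|\}$ is analytic and
proper over $\Cyc$, and the support $|Z_b|$ varies continuously with $b$.
\item[(C2)] The integral of a closed two-form over $Z_b$ is locally
constant in $b$.
\item[(C3)] Cycles of bounded area, for a fixed Hermitian metric, with
supports in a fixed compact set form a relatively compact subset of
$\Cyc$.
\item[(C4)] A family of graphs $\Gamma(u_b)$ over a reduced space is an
analytic family of cycles if and only if $(b,z)\mapsto u_b(z)$ is
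holomorphic.
\end{enumerate}
Here (C3) is Bishop's compactness theorem, and (C4) is the definition of
an analytic family in the case of coverings of degree one. Since $f$ is
constant along every holomorphic map $\Pp^1\to X$, (C4) identifies
$\Hom(\Pp^1,X)_{\red}$ with the locus of graphs in $\Cyc$. The next
lemma is standard.

\begin{lemma}\label{lem:graphs}
Let $B$ be an irreducible component of $\Cyc$ whose subset $B^\circ$ of
graphs is nonempty.
\begin{enumerate}
\item[(a)] The map $p\colon B\to\Delta$ is proper.
\item[(b)] For every $b\in B$ there are a holomorphic map
$u_b\colon\Pp^1\to X_{p(b)}$, points $y_k\in\Pp^1$ and rational curves
$C_k\subset X_{p(b)}$, with repetitions allowed, such that
\begin{equation}\label{eq:shape}
 Z_b=\Gamma(u_b)+\sum_k\{y_k\}\times C_k .
\end{equation}
\item[(c)] The set $B\setminus B^\circ$ is analytic and nowhere dense.
For $z\in\Pp^1$, the holomorphic map $e_z\colon B^\circ\to X$,
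$b\mapsto u_b(z)$, is meromorphic on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a K\"ahler form of area one on $\Pp^1$. By (C2),
$(\sigma+\omega)\cdot Z_b$ is constant on $B$. Over a compact subset of
$\Delta$ this bounds the area of $Z_b$, so (C3) gives (a).

As $\sigma\cdot Z_b=1$, just one component of $Z_b$ dominates $\Pp^1$,
with multiplicity and degree one. It is a graph, which gives
\eqref{eq:shape} with irreducible curves $C_k$. Let
$I\subset B\times\Pp^1\times X$ be the incidence set. The points of $I$
that are not isolated in their fiber over $B\times\Pp^1$ form an
analytic set. Its image in $B$ is $B\setminus B^\circ$, which is thus
analytic by Remmert's theorem, and nowhere dense since $B$ is
irreducible. The slice of $I$ at $z$ is analytic, proper over $B$, and
equal to the graph of $e_z$ over $B^\circ$. This proves (c).

Finally, for $b\notin B^\circ$, map a disc $D$ holomorphically to $B$
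with $0$ going to $b$ and $D\setminus\{0\}$ into $B^\circ$. By (C1) we
get a meromorphic map $D\times\Pp^1\dashrightarrow X$ whose graph has
fiber $|Z_b|$ over $0$. Finitely many point blow-ups make this map
holomorphic. Each $C_k$ is then the image of an exceptional curve, hence
rational.
\end{proof}

\subsection{External theorems on rational curves}

\begin{theorem}[Cao--H\"oring, Ou]\label{ext:curve}
A compact K\"ahler manifold $M$ with $K_M$ not nef contains a rational
curve $C$ with $K_M\cdot C<0$.
\end{theorem}

Indeed, by \cite[Theorem~1.1]{Ou25} a compact K\"ahler manifold is
uniruled exactly when its canonical bundle is not pseudoeffective.
Given this equivalence in lower dimensions, \cite[Theorem~1.3]{CH20}
produces $C$ when $K_M$ is pseudoeffective but not nef. Otherwise $M$ is
uniruled. For a general member $u\colon\Pp^1\to M$ of a covering family,
$u^*T_M$ is generically generated by sections, so its line bundle
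summands have nonnegative degree. Since $du\colon\OO(2)\to u^*T_M$ is
nonzero, $\deg u^*K_M\le-2$.

\begin{theorem}[Mori's estimate]\label{ext:hom}
For a holomorphic map $u$ from $\Pp^1$ to a complex manifold $X$,
\[
 \dim_{[u]}\Hom(\Pp^1,X)\ge\chi(\Pp^1,u^*T_X)=\dim X-\deg u^*K_X .
\]
\end{theorem}

This is classical: the germ has tangent space $H^0(\Pp^1,u^*T_X)$ and is
cut out in it by $h^1(\Pp^1,u^*T_X)$ equations. See
\cite[II.1.2 and II.1.17]{Kol96}.

\section{A difference class and hard Lefschetz}\label{sec:lefschetz}

\begin{lemma}\label{lem:HL}
Let $\alpha\in H^2(X)$ be K\"ahler on some fiber $N$, and let $M$ be any
fiber. Suppose that smooth maps $e_1,e_2\colon W\to M$ from a manifold
$W$ satisfy $e_1^*\alpha=e_2^*\alpha$. Then $(e_1,e_2)^*$ vanishes on
$H^k(M\times M)$ for every $k>2n$.
\end{lemma}

\begin{proof}
A differentiable trivialization of $f$ gives a diffeomorphism
$M\simeq N$ that preserves $\alpha$. The assertion is topological, so we
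may take $M=N$. On the conjugate complex manifold $\overline N$ the
class $-\alpha$ is K\"ahler. Hence
\[
 \delta=\pr_1^*\alpha-\pr_2^*\alpha
\]
is a K\"ahler class on $N\times\overline N$, which has complex dimension
$2n$. By the hard Lefschetz theorem \cite{GH78}, every class of degree
$k>2n$ on this product is divisible by $\delta$. By hypothesis
$(e_1,e_2)^*\delta=0$.
\end{proof}

\section{An unsplit family of graphs and its dimension}\label{sec:graphs}

Let $B$ be as in Lemma~\ref{lem:graphs}. We call $B$ \emph{unsplit in
the fiber $M=X_s$} if $p(B)=\{s\}$ and if, for every
$b\in B\setminus B^\circ$,
\begin{equation}\label{eq:unsplit}
 Z_b=\Pp^1\times\{x_b\}+\{y_b\}\times C_b
\end{equation}
with $x_b\in M$, $y_b\in\Pp^1$ and $C_b\subset M$ a reduced irreducible
curve. Assume this throughout the section, and put $m=\dim B$. By
Lemma~\ref{lem:graphs}(a), $B$ is compact. For $\gamma\in H^2(X)$ the
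number
\[
 d(\gamma)=\gamma\cdot Z_b
\]
does not depend on $b$, and it equals $\gamma\cdot C_b$ for
$b\notin B^\circ$.

\begin{lemma}\label{lem:relation}
Let $z_1,\dots,z_m\in\Pp^1$ be distinct. Let $W\to B$ be a resolution of
singularities on which the $e_{z_i}$ become holomorphic maps
$e_i\colon W\to M$. Then $W$ carries effective, possibly zero, divisors
$E_1,\dots,E_m$ with pairwise disjoint supports such that, for every
$\gamma\in H^2(X)$, the class
\begin{equation}\label{eq:relation}
 e_i^*\gamma+d(\gamma)[E_i]\in H^2(W)
\end{equation}
is independent of $i$.
\end{lemma}

\begin{proof}
Let $W^\circ$ be the preimage of $B^\circ$. For $w\in W$, write
$Z_w,u_w,y_w,C_w$ for the data of its image in $B$. Let
$S\subset W\times\Pp^1\times M$ be the closure of
\[
 \{(w,z,u_w(z)):w\in W^\circ,\ z\in\Pp^1\}.
\]
It is an irreducible component, of dimension $m+1$, of the incidence
set over $W$. Let $S_i$ be the fiber of $S\to\Pp^1$ over $z_i$, counted
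with multiplicities. By the Poincar\'e--Lelong formula the $S_i$ are
homologous $m$-cycles on $W\times M$. Over $W^\circ$ the space $S$ is
the product $W^\circ\times\Pp^1$, so
\[
 S_i=\Gamma(e_i)+\sum_j c_{ij}T_{ij},\qquad c_{ij}>0,
\]
where $T_{ij}$ is irreducible of dimension $m$ and its image $D_{ij}$
in $W$ misses $W^\circ$.

Since $\dim D_{ij}<m$, the fiber $F\subset M$ of $T_{ij}$ over any
$w\in D_{ij}$ has no isolated points. Also
$\{z_i\}\times F\subset|Z_w|$. By \eqref{eq:unsplit} this forces
\[
 y_w=z_i\quad\text{and}\quad F=C_w .
\]
The second equality shows that $\dim D_{ij}=m-1$, so
$E_i=\sum_jc_{ij}D_{ij}$ is a divisor. The first shows that the supports
of the $E_i$ are pairwise disjoint.

Represent $\gamma$ by a closed form, and let $\phi$ be a closed
$(2m-2)$-form on $W$. Integration along the fibers $C_w$ of
$T_{ij}\to D_{ij}$ gives
\[
 \int_{S_i}\pr_M^*\gamma\wedge\pr_W^*\phi
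 =\int_We_i^*\gamma\wedge\phi+d(\gamma)\int_{E_i}\phi .
\]
The left side is independent of $i$. Poincar\'e duality on the compact
manifold $W$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $B$ be unsplit in $M$. If a class $\alpha\in H^2(X)$ with
$d(\alpha)=0$ is K\"ahler on some fiber, then $\dim B\le n+1$.
\end{proposition}

\begin{proof}
Suppose that $m\ge n+2$.

\emph{Step 1: choice of the points.}
Fix a smooth point $b\in B^\circ$. By (C4), a nonzero vector
$v\in T_bB$ is a nonzero section of $u_b^*T_M$, and $de_z(v)=v(z)$
vanishes for only finitely many $z$. We can therefore choose distinct
points $z_1,\dots,z_m$ and covectors $\xi_i$ on $M$ at $u_b(z_i)$ such
that the forms $\xi_i\circ de_{z_i}$ are a basis of $T_b^*B$. Indeed, at
the $i$-th stage take $v\ne0$ in the common kernel of the previous
forms, then a new point $z_i$ with $v(z_i)\ne0$, and then $\xi_i$ with
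$\xi_i(v(z_i))\ne0$.

By Hironaka's theorem, there is a resolution $W$ as in
Lemma~\ref{lem:relation} for these points. Put $h_i=e_i^*[\omega]$. The
forms $e_i^*\omega$ are semipositive. At $u_b(z_i)$ the form $\omega|_M$
dominates a positive multiple of $\sqrt{-1}\,\xi_i\wedge\bar\xi_i$, so
$e_{z_1}^*\omega\wedge\dots\wedge e_{z_m}^*\omega$ is strictly positive
near $b$. Hence $\int_Wh_1\cdots h_m>0$.

\emph{Step 2: positivity.}
Put $a=d([\omega])\ge0$. By Lemma~\ref{lem:relation} the class
\[
 \lambda=h_i+a[E_i]
\]
is independent of $i$, and $[E_i][E_j]=0$ for $i\ne j$. Expanding
$\lambda^m=\prod_i(h_i+a[E_i])$ and using semipositivity, we get
\begin{equation}\label{eq:positive}
 \int_W\lambda^m
 =\int_Wh_1\cdots h_m+a\sum_i\int_{E_i}\prod_{j\ne i}h_j>0 .
\end{equation}

\emph{Step 3: vanishing.}
We also have $(\lambda-h_1)(\lambda-h_2)=a^2[E_1][E_2]=0$, that is,
$\lambda^2=(h_1+h_2)\lambda-h_1h_2$. By induction,
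\[
 \lambda^m=P(h_1,h_2)\,\lambda+Q(h_1,h_2)
\]
with $P$ and $Q$ homogeneous polynomials of degrees $m-1$ and $m$. Both
coefficients are pullbacks by $(e_1,e_2)$ of classes on $M\times M$ of
degree at least $2m-2>2n$. Since $d(\alpha)=0$, \eqref{eq:relation}
gives $e_1^*\alpha=e_2^*\alpha$, so both vanish by Lemma~\ref{lem:HL}.
Thus $\lambda^m=0$, contrary to \eqref{eq:positive}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K_M$ is not nef for some fiber $M=X_s$. By
Theorem~\ref{ext:curve}, $M$ contains rational curves of negative
canonical degree. Choose such a curve $C$ with $\omega\cdot C$ minimal.
The minimum is attained because curves of bounded area in $M$ have
bounded periods, and so represent finitely many points of the lattice
$H_2(M,\Z)/\text{torsion}$.

Let $u\colon\Pp^1\to C\subset X$ be the normalization. By
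Theorem~\ref{ext:hom} and (C4), $\Gamma(u)$ lies on an irreducible
component $B$ of $\Cyc$ with
\begin{equation}\label{eq:lower}
 \dim B\ge n+1-K_X\cdot C\ge n+2 .
\end{equation}

We check that $B$ is unsplit in $M$. By (C2),
$K_X\cdot Z_b=K_X\cdot C<0$ for all $b\in B$, so $t_*\notin p(B)$. By
Lemma~\ref{lem:graphs}(a) and Remmert's theorem, $p(B)$ is an
irreducible analytic subset of $\Delta$. Hence $p(B)=\{s\}$. Next, by
\eqref{eq:shape} the projection of $Z_b$ to $M$ is the cycle
$(u_b)_*[\Pp^1]+\sum_kC_k$. Write it as a sum of rational curves,
repeated according to multiplicity. Its canonical degree is negative, so
one summand has negative canonical degree. That summand has area at
least $\omega\cdot C$, which is the area of the whole cycle, so it is
the only summand. For $b\notin B^\circ$ this means that there is exactly
one $C_k$ and that $u_b$ is constant, which is \eqref{eq:unsplit}.

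Finally, set
\[
 \tau=\frac{-K_X\cdot C}{\omega\cdot C}>0,\qquad
 \alpha=c_1(K_X)+\tau[\omega].
\]
Then $d(\alpha)=\alpha\cdot C=0$, and $\alpha$ is K\"ahler on $X_{t_*}$
because $K_{X_{t_*}}$ is nef. Proposition~\ref{prop:bound} gives
$\dim B\le n+1$, contradicting \eqref{eq:lower}.
\end{proof}

\begin{remark}\label{rem:fiberwise}
The same proof works if $f$ is only assumed to have K\"ahler fibers, as
in the Problem; openness of the nef locus in this setting is the theorem
of \cite{CRW26}. It suffices to show that nefness is locally constant on
$\Delta$. Identify the fibers differentiably. Near a given parameter,
\cite[Theorem~15]{KS60} provides K\"ahler forms $\omega_t$ on $X_t$
varying smoothly with $t$. For all $s,t$ in a small disc, $\omega_t$ is
then positive on the complex lines of $T_{X_s}$. Restrict $f$ to this
disc, take $s$ and $t_*$ in it, and pull each $\omega_t$ back to a
closed form on $X$ by the trivialization. Now use $\omega_{t_*}$ in
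place of $\omega$ in Lemma~\ref{lem:graphs}(a) and in the definition of
$\tau$ and $\alpha$, and use $\omega_s$ everywhere else.
\end{remark}

\end{document}
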